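\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MAIN}{Theorem~\ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\A{\mathbf{A}}
\newcommand\F{\mathcal{F}}
\newcommand\pivot{\wedge}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\rc[2]{$#1^{+#2}$-rank-connected}
\newcommand\co[1]{\overline{#1}}
\begin{document}
\title{A short proof of a chain theorem for rank connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Oum showed that from a prime $3^{+2}$-rank-connected graph on at least $10$ vertices one can remove a single vertex, possibly after pivoting, so that the resulting graph is prime and $3^{+3}$-rank-connected.
  We give a short proof of this theorem.
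  It uses only the submodularity of the matrix rank and two standard properties of pivoting.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $G=(V,E)$ be a finite simple graph and let $\A_G$ be its adjacency matrix over $\mathrm{GF}(2)$.
The \emph{cut-rank} $\rho_G(X)$ of a set $X\subseteq V$ is the rank of the submatrix of $\A_G$ with rows $X$ and columns $V-X$.
A partition $(A,B)$ of $V$ with $\rho_G(A)\le1$ and $\abs A,\abs B\ge2$ is a \emph{split}, and a connected graph without splits is \emph{prime}.
We say that $G$ is \emph{\rc{k}{\ell}} if $V$ has no partition $(A,B)$ with $\rho_G(A)<k$ and $\abs A,\abs B\ge k+\ell$.

The purpose of this paper is to give a short proof of the following chain theorem of Oum~\cite[Theorem 4.1]{Oum2023}.
Pivot-minors are defined in Section~\ref{sec:def}.

\begin{MAIN}
  Every prime \rc{3}{2} graph on $n\ge10$ vertices has a prime \rc{3}{3} pivot-minor on $n-1$ vertices.
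\end{MAIN}

Oum used it to bound by $16$ the number of vertices of an excluded pivot-minor for rank-width at most $2$; see~\cite{Oum2026} for recent work on these graphs.
Chain theorems for prime graphs go back to Bouchet~\cite{Bouchet1987} and Allys~\cite{Allys1994}, and Lee and Oum~\cite{LO2021} proved one for sequentially $3$-rank-connected graphs under vertex-minors.
The model for Theorem~\ref{thm:main} is the following result on matroids, which we will not use.

\begin{theorem}[{Hall~\cite[Theorem 3.1]{Hall2005}}]\label{thm:hall}
  For a triangle $T$ of an internally $4$-connected matroid $M$, either $M\setminus t$ is $4$-connected up to separators of size $4$ for some $t\in T$, or $M\setminus t$ is $4$-connected up to separators of size $5$ for at least two elements $t\in T$.
\end{theorem}

The proof in~\cite{Oum2023}, the only earlier one that we know, has three cases, according to whether a largest set $T$ with $\abs T\le 4$ and $\rho_G(T)\le2$ has two, three, or four vertices.
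We keep this division and replace the two long parts of the proof.

When $\abs T=4$, Oum finds a prime pivot-minor by a general result on fully closed sets~\cite[Section 3]{Oum2023}, proved by growing a longest sequence of vertices through repeated pivots.
We show instead that whether a vertex of $T$ can be deleted is decided by a condition on the subsets of $T$, which is easy to arrange.
This one lemma gives primeness in all three cases.

When $\abs T=3$, Oum follows Hall.
If no vertex of $T$ can be deleted, then there are three partitions witnessing this, and the possible sizes of their intersections are examined in ten lemmas~\cite[Section 6]{Oum2023}.
We start from the same three partitions and the same two submodular inequalities.
Our observation is that uncrossing two of the partitions produces a small set which itself defines partitions of the same kind.
The first inequality can then be applied again, to this set and the third partition, and no enumeration is needed.

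The paper is organized as follows.
Section~\ref{sec:def} collects the standard facts on ranks and pivots.
In Section~\ref{sec:prime} we give the condition for deleting a vertex.
Section~\ref{sec:main} proves the theorem when $\abs T$ is $2$ or $4$, and Section~\ref{sec:triplet} proves it when $\abs T=3$.

\section{Preliminaries: Matrix Rank and Pivots}\label{sec:def}
We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X-\{v\}$.
For arbitrary $X,Y\subseteq V$, let $\A_G[X,Y]$ be the submatrix of $\A_G$ with rows $X$ and columns $Y$, and let $\rho_G(X,Y)=\rho_G(Y,X)$ be its rank.
The subscript is omitted when the graph is $G$.
We often use that adding a row or a column raises the rank by at most $1$.

Note that a graph with at least four vertices and no split is prime.
Indeed, if it is disconnected, then either a pair containing an isolated vertex or the vertex set of a component is a side of a split.

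\begin{lemma}[{see~\cite[Proposition 2.1.9]{Murota2000}}]\label{lem:sub}
  For all $X_1,X_2,Y_1,Y_2\subseteq V$,
  \[
    \rho(X_1,Y_1)+\rho(X_2,Y_2)\ge\rho(X_1\cap X_2,Y_1\cup Y_2)+\rho(X_1\cup X_2,Y_1\cap Y_2).
  \]
  In particular, $\rho(X_1)+\rho(X_2)\ge\rho(X_1\cap X_2)+\rho(X_1\cup X_2)$.
\end{lemma}

Let $vw$ be an edge of $G$, and list $v$ and $w$ first.
The graph $G\pivot vw$ obtained by \emph{pivoting} $vw$ is given by
\[
  \A_G=\begin{pmatrix}J&M\\M^{\mathsf T}&N\end{pmatrix},\qquad
  \A_{G\pivot vw}=\begin{pmatrix}J&JM\\M^{\mathsf T}J&N+M^{\mathsf T}JM\end{pmatrix},
  \qquad\text{where } J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
This is the matrix form of the definition in~\cite{Oum2023}.
It shows that $(G\pivot vw)\setminus u=(G\setminus u)\pivot vw$ for $u\notin\{v,w\}$.
Graphs related by a sequence of pivots are \emph{pivot-equivalent}, and their induced subgraphs are \emph{pivot-minors} of each of them.

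The next lemma is from~\cite[Proposition 2.6 and Lemma 4.4]{Oum2005}.
We include a proof for completeness.

\begin{lemma}\label{lem:pivot}
  Let $G'=G\pivot vw$.
  \begin{enumerate}[(i)]
    \item $\rho_{G'}(X)=\rho_G(X)$ for all $X\subseteq V$.
    \item If $(A_1,A_2)$ and $(B_1,B_2)$ are partitions of $V-v$, then
          \[
            \rho_G(A_1,A_2)+\rho_{G'}(B_1,B_2)\ge\rho_G(A_1\cap B_1)+\rho_G(A_2\cap B_2)-1.
          \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  In the matrix $(I\mid\A_G)$, the columns $X$ of $I$ together with the columns $Y$ of $\A_G$ have rank $r_G(X,Y)=\abs X+\rho_G(V-X,Y)$.
  Multiplying $(I\mid\A_G)$ on the left by the invertible matrix
  $\left(\begin{smallmatrix}J&0\\M^{\mathsf T}J&I\end{smallmatrix}\right)$
  gives $(I\mid\A_{G'})$ with the two columns of $v$ exchanged and the two columns of $w$ exchanged.
  Hence $r_{G'}(X,X)=r_G(X,X)$, which is (i).
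  Also $r_{G'}(B_2+v,B_2)=r_G(B_2,B_2+v)$, that is, $\rho_{G'}(B_1,B_2)=\rho_G(B_1+v,B_2+v)-1$.
  Now (ii) is Lemma~\ref{lem:sub} for the pairs $(A_1,A_2)$ and $(B_1+v,B_2+v)$.
\end{proof}

\section{Finding prime pivot-minors}\label{sec:prime}
From now on, $G=(V,E)$ is a prime \rc{3}{2} graph with $\abs V\ge10$.
Fix a largest set $T\subseteq V$ with $\abs T\le4$ and $\rho(T)\le2$, and let $W=V-T$.
Every pair has cut-rank at most $2$, so $\abs T\ge2$, and $\rho(T)=2$ because $G$ is prime.
Since $G$ is \rc{3}{2}, the choice of $T$ gives the following for all $X\subseteq V$:
\begin{equation}\label{eq:small}
  \text{if $\rho(X)\le2$ and $\abs{V-X}\ge5$, then $\abs X\le\abs T$.}
\end{equation}
By Lemma~\ref{lem:pivot}(i), these assumptions remain true, with the same set $T$, when $G$ is replaced by a pivot-equivalent graph.

An \emph{obstruction} of a graph $H$ is a partition $(A,B)$ of $V(H)$ with $\rho_H(A)\le2$ and $\abs A,\abs B\ge6$.
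Thus $H$ is \rc{3}{3} exactly when it has no obstruction.
We call a vertex $v\in T$ \emph{safe} if $\rho_{G\setminus v}(U)\ge2$ for every $U\subseteq T-v$ with $\abs U\ge2$.

\begin{lemma}\label{lem:safe}
  Let $v\in T$ be safe.
  \begin{enumerate}[(i)]
    \item $G\setminus v$ is prime.
    \item Each side of an obstruction of $G\setminus v$ contains at most one vertex of $T$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $u\in T-v$ we have $\rho_{G\setminus v}(\{u\})\ge\rho(\{u,v\})-1=1$.
  So $\rho_{G\setminus v}(U)\ge\min(\abs U,2)$ for all $U\subseteq T-v$.
  For a partition $(A,B)$ of $V-v$, Lemma~\ref{lem:sub} applied to $(A,B)$ and $(T,W)$ gives
  $\rho(A,B)+2\ge\rho_{G\setminus v}(A\cap T)+\rho(A\cup T)$, and hence
  \begin{equation}\label{eq:absorb}
    \rho(A\cup T)\le\rho(A,B)+2-\min(\abs{A\cap T},2).
  \end{equation}

  (i) Suppose that $(A,B)$ is a split of $G\setminus v$ with $\abs A\le\abs B$.
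  Then $\abs B\ge5$ and $\rho(A+v)\le2$, so $\abs A\le\abs{T-v}$ by~\eqref{eq:small}.
  Subtracting $\abs{A\cap T}$ from both sides gives $\abs{A-T}\le\abs{B\cap T}$.
  If $\abs{A-T}\ge2$, then \eqref{eq:absorb} with $A$ and $B$ exchanged shows that $(B\cup T,A-T)$ is a split of $G$.
  So $\abs{A-T}\le1$, and at least five vertices lie outside $A\cup T$.
  As $G$ is prime, $\rho(A\cup T)\ge2$, and so $\abs{A\cap T}\le1$ by~\eqref{eq:absorb}.
  Since $\abs A\ge2$, we have $\abs{A\cap T}=\abs{A-T}=1$.
  But then $A\cup T$ has $\abs T+1$ vertices and has cut-rank at most $2$ by~\eqref{eq:absorb}, contrary to~\eqref{eq:small}.

  (ii) Suppose that $(A,B)$ is an obstruction with $\abs{A\cap T}\ge2$.
  Then $\rho(A\cup T)\le2$ by~\eqref{eq:absorb}.
  Moreover $\abs{B\cap T}\le1$, so both $A\cup T$ and its complement $B-T$ have at least five vertices.
  This is impossible in a \rc{3}{2} graph.
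\end{proof}

To obtain safe vertices, we pivot as Oum does for three-vertex sets~\cite[Lemma 5.1]{Oum2023}.

\begin{lemma}\label{lem:normal}
  If $\abs T\ge3$, then after replacing $G$ by a pivot-equivalent graph, we have
  \begin{equation}\label{eq:normal}
    \rho(T-v,W)=2\quad\text{for all }v\in T.
  \end{equation}
\end{lemma}
\begin{proof}
  Suppose that $\rho(T-v,W)\le1$.
  Since $\rho(T,W)=2$, the vertex $v$ has a neighbor $w\in W$.
  Let $G'=G\pivot vw$.
  By Lemma~\ref{lem:pivot}(ii),
  \[
    \rho_G(T-v,W)+\rho_{G'}(T-v,W)\ge\rho_G(T-v)+\rho_G(W)-1\ge3,
  \]
  so $\rho_{G'}(T-v,W)=2$.
  For $u\in T-v$, Lemma~\ref{lem:pivot}(i) applied to $G\setminus u$ gives $\rho_{G'}(T-u,W)=\rho_G(T-u,W)$.
  Thus we can correct the vertices of $T$ one at a time.
\end{proof}

\section{Finding prime \rc{3}{3} pivot-minors}\label{sec:main}

\begin{theorem}\label{thm:main}
  Every prime \rc{3}{2} graph on $n\ge10$ vertices has a prime \rc{3}{3} pivot-minor on $n-1$ vertices.
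\end{theorem}

By Lemma~\ref{lem:normal}, we may assume \eqref{eq:normal} whenever $\abs T\ge3$.
The theorem then follows from Lemma~\ref{lem:two}, Lemma~\ref{lem:four}, and Proposition~\ref{prop:three}.
The first of these uses the same argument as~\cite[Lemma 4.2]{Oum2023}, which goes back to Bixby~\cite{Bixby1982}.

\begin{lemma}\label{lem:two}
  If $\abs T=2$ and $vw$ is an edge with $v\in T$, then $G\setminus v$ or $(G\pivot vw)\setminus v$ is prime and \rc{3}{3}.
\end{lemma}
\begin{proof}
  The vertex $v$ is vacuously safe in $G$ and in $G\pivot vw$, so both graphs in the statement are prime by Lemma~\ref{lem:safe}(i).
  Suppose that they have obstructions $(A_1,A_2)$ and $(B_1,B_2)$, respectively.
  By Lemma~\ref{lem:pivot}(ii), one of $A_1\cap B_1$ and $A_2\cap B_2$ has cut-rank at most $2$ in $G$, and hence at most two vertices by~\eqref{eq:small}.
  The same holds for one of $A_1\cap B_2$ and $A_2\cap B_1$.
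  The union of these two sets is one of $A_1$, $A_2$, $B_1$, $B_2$, yet it has at most four vertices, a contradiction.
\end{proof}

\begin{lemma}\label{lem:four}
  If $\abs T=4$ and \eqref{eq:normal} holds, then $G\setminus v$ is prime and \rc{3}{3} for some $v\in T$.
\end{lemma}
\begin{proof}
  Every partition of $V-v$ has a side with two vertices of $T-v$.
  So by Lemma~\ref{lem:safe} it suffices to find a safe vertex.

  Suppose that $\rho(T-v)\le2$ for some $v\in T$.
  By~\eqref{eq:normal}, the column $v$ of $\A_G[T-v,W+v]$ is spanned by the other columns.
  Hence $\rho_{G\setminus v}(U)=\rho(U)$ for all $U\subseteq T-v$, and $v$ is safe because $G$ is prime.

  Otherwise every three-vertex subset of $T$ has cut-rank $3$.
  Then any $v\in T$ is safe, since $\rho_{G\setminus v}(U)\ge\rho(U+v)-1=2$ for each pair $U\subseteq T-v$, and $\rho_{G\setminus v}(T-v)=2$ by~\eqref{eq:normal}.
\end{proof}

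\section{Deleting a vertex of a triplet}\label{sec:triplet}
In this section $T=\{t_1,t_2,t_3\}$, with indices modulo $3$, and \eqref{eq:normal} holds.
In the terminology of~\cite{Oum2023}, $T$ is a \emph{triplet}.

\begin{proposition}\label{prop:three}
  For some $i$, the graph $G\setminus t_i$ is prime and \rc{3}{3}.
\end{proposition}

For $X\subseteq W$, let $\co X=W-X$.
By~\eqref{eq:normal}, each column of $\A_G[W,T]$ is spanned by the other two, and so
\begin{equation}\label{eq:drop}
  \rho(X)=\rho(X,\co X\cup(T-t))\quad\text{for all $X\subseteq W$ and $t\in T$.}
\end{equation}
We record the partitions of $G\setminus t_i$ of cut-rank at most $2$ that separate $t_{i+1}$ from $t_{i+2}$ in the family
\[
  \F_i=\{X\subseteq W:\rho(X+t_{i+1},\co X+t_{i+2})\le2\}.
\]
There is no condition on the size of $X$, and the definition is symmetric under rotating the indices.

Members of two different families can be uncrossed in two ways.
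The two resulting inequalities are those behind~\cite[Lemma 6.3]{Oum2023}, which follows Hall~\cite{Hall2005}.
The new point is that the set $Z$ in Lemma~\ref{lem:diff} and its complement again belong to the families.

\begin{lemma}\label{lem:cap}
  Let $X\in\F_i$ and $Y\in\F_j$ with $i\ne j$.
  If $X\cap Y$ and $\co X\cap\co Y$ both have at least two vertices, then both have cut-rank $2$ and at most three vertices.
\end{lemma}
\begin{proof}
  By rotating the indices and exchanging $X$ and $Y$, we may assume that $i=1$ and $j=2$.
  By Lemma~\ref{lem:sub} and~\eqref{eq:drop},
  \begin{align*}
    4 & \ge\rho(X+t_2,\co X+t_3)+\rho(Y+t_3,\co Y+t_1)\\
      & \ge\rho(X\cap Y,\co X\cup\co Y\cup\{t_1,t_3\})+\rho(X\cup Y\cup\{t_2,t_3\},\co X\cap\co Y)\\
      & =\rho(X\cap Y)+\rho(\co X\cap\co Y).
  \end{align*}
  Each of the two sets is disjoint from the other and from $T$, so it misses at least five vertices of $G$.
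  Since $G$ is prime, both cut-ranks equal $2$, and \eqref{eq:small} gives the bound on the sizes.
\end{proof}

\begin{lemma}\label{lem:diff}
  Let $X\in\F_1$ and $Y\in\F_2$ with $\abs{\co X},\abs{\co Y}\ge5$.
  Then one of $X-Y$ and $Y-X$, say $Z$, satisfies $\abs Z\le3$ and $Z,\co Z\in\F_1\cup\F_2$.
\end{lemma}
\begin{proof}
  Let $P=X-Y$ and $Q=Y-X$.
  By Lemma~\ref{lem:sub},
  \begin{align*}
    4 & \ge\rho(X+t_2,\co X+t_3)+\rho(\co Y+t_1,Y+t_3)\\
      & \ge\rho(P,\co P+t_3)+\rho(\co Q\cup\{t_1,t_2\},Q+t_3).
  \end{align*}
  Suppose that $\rho(P,\co P+t_3)\le1$.
  Adding the row $t_2$ shows that $P\in\F_1$, and adding the row $t_1$ instead shows that $\co P\in\F_2$.
  Adding the column $t_1$ shows that $\rho(P)\le2$, by~\eqref{eq:drop}.
  As $P$ is disjoint from $\co X$, we have $\abs P\le3$ by~\eqref{eq:small}, and we take $Z=P$.

  Otherwise $\rho(Q+t_3)=\rho(\co Q\cup\{t_1,t_2\},Q+t_3)\le2$.
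  Removing the row $t_1$ shows that $\co Q\in\F_1$, and removing the row $t_2$ instead shows that $Q\in\F_2$.
  As $Q+t_3$ is disjoint from $\co Y$, we have $\abs Q\le2$ by~\eqref{eq:small}, and we take $Z=Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
  Each $t_i$ is safe by~\eqref{eq:normal}, so each $G\setminus t_i$ is prime by Lemma~\ref{lem:safe}(i).
  Suppose that each $G\setminus t_i$ has an obstruction.
  By Lemma~\ref{lem:safe}(ii), it has the form $(X_i+t_{i+1},\co{X_i}+t_{i+2})$, where
  \[
    X_i\in\F_i\quad\text{and}\quad\abs{X_i},\abs{\co{X_i}}\ge5.
  \]

  Let $Z$ be the set given by Lemma~\ref{lem:diff} for $X_1$ and $X_2$, and recall that $\abs Z\le3$.
  If $\abs{Z\cap X_3}\ge2$, then $\abs{\co Z\cap\co{X_3}}\ge4$, contrary to Lemma~\ref{lem:cap} for $Z$ and $X_3$.
  If $\abs{Z\cap\co{X_3}}\ge2$, then $\abs{\co Z\cap X_3}\ge4$, contrary to Lemma~\ref{lem:cap} for $\co Z$ and $X_3$.
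  So $Z$ has at most one vertex in each of $X_3$ and $\co{X_3}$.

  The set $Z\cup(X_1\cap X_2)$ is $X_1$ or $X_2$, and $Z\cup(\co{X_1}\cap\co{X_2})$ is $\co{X_2}$ or $\co{X_1}$.
  Hence both $X_1\cap X_2$ and $\co{X_1}\cap\co{X_2}$ have at least $5-\abs Z\ge3$ vertices.
  By Lemma~\ref{lem:cap}, $X_1\cap X_2$ has exactly three vertices and cut-rank $2$.
  It follows that $\abs Z=2$, and so $\abs{Z\cap X_3}=1$.

  Rotating the indices, we see that $C=X_1\cap X_3$ and $D=X_2\cap X_3$ also have exactly three vertices and cut-rank $2$.
  The one-vertex set $Z\cap X_3$ is $C-D$ or $D-C$, so $\abs{C\cap D}=2$ and $\abs{C\cup D}=4$.
  Since $G$ is prime, Lemma~\ref{lem:sub} gives
  \[
    \rho(C\cup D)\le\rho(C)+\rho(D)-\rho(C\cap D)=2.
  \]
  This contradicts the choice of $T$, as $\abs T=3$.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Conclusions}
We have proved Theorem~\ref{thm:main} without the two longest intermediate results of~\cite{Oum2023}: Proposition~3.1 there, on fully closed sets of arbitrary size, and Proposition~6.1, the analog of Theorem~\ref{thm:hall}.
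Both say more than the theorem needs, and we have not reproved them.
In particular, the application to rank-width in~\cite{Oum2023} uses the former a second time, to show that the excluded pivot-minors are \rc{3}{2}.

Oum also asked for a chain theorem in which both the graph and its pivot-minor are prime and \rc{3}{3}.
Our argument does not answer this question, since the proof of Lemma~\ref{lem:safe}(ii) loses one vertex from a side of the partition.

\end{document}
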